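\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\DeclareMathOperator{\Vol}{Vol}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}

\title{A determinant bound for volumes and Kashaev invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-split alternating link. We show that its $N$--th Kashaev invariant has modulus at most $\det(L)^{N-1}$, so that the Volume Conjecture implies the Vol--Det Conjecture. We prove the Vol--Det inequality unconditionally for hyperbolic polyhedra. We also show that the bipyramid conjecture of Champanerkar, Kofman and Lal\'{\i}n holds for all semi-regular links and fails in general. The main step bounds the number of perfect matchings of a planar bipartite graph from below by a primitive of Hodgson's volume differential.
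\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a connected diagram of a link $L$, and let $\tau(D)$ be the number of spanning trees of either of its checkerboard graphs. If $D$ is alternating, then $\tau(D)=\det(L)$. Following observations of Dunfield, Champanerkar, Kofman and Purcell \cite{ckp} conjectured that every hyperbolic alternating link satisfies
\[
\Vol(S^3\setminus L)<2\pi\log\det(L),
\]
and showed that $2\pi$ cannot be replaced by a smaller constant. This is the \emph{Vol--Det Conjecture}. Stoimenow \cite{st} obtained such a bound with a larger constant. The conjecture is known for $2$--bridge links and alternating $3$--braids \cite{bu}, for highly twisted links \cite{bu,ev}, and for some families built from periodic links \cite{ckl}.

Kashaev's Volume Conjecture \cite{ka2} predicts that the volume is the limit of $\frac{2\pi}{N}\log|\langle L\rangle_N|$, where $\langle L\rangle_N$ is his $N$--th link invariant. Garoufalidis and L\^e \cite{gl} bounded this growth rate in terms of the crossing number. We bound it by the determinant.

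\begin{thm}\label{thm:kashaev}
Let $D$ be a connected diagram of a link $L$. Then $|\langle L\rangle_N|\le\tau(D)^{N-1}$ for all $N\ge2$. If $L$ is hyperbolic and alternating, then moreover
\[
\limsup_{N\to\infty}\frac{2\pi}{N}\log|\langle L\rangle_N|<2\pi\log\det(L).
\]
\end{thm}

\begin{cor}\label{cor:voldet}
Every hyperbolic alternating link that satisfies the Volume Conjecture satisfies the Vol--Det Conjecture.
\end{cor}

We do not prove the Vol--Det Conjecture itself; the inequality that remains is stated at the end of \S\ref{sec:dense}. The next two results need no conjecture. The complement of an alternating link is made from two ideal polyhedra with $1$--skeleton $D$, so the following is the polyhedral form of the conjecture.

\begin{thm}\label{thm:poly}
Let $P\subset\Hy^3$ be a convex ideal polyhedron whose $1$--skeleton $D$ is $4$--regular. Then $\Vol(P)<\pi\log\tau(D)$. Consequently, every compact convex polyhedron in $\Hy^3$ has volume less than $\pi\log\tau$, where $\tau$ is the number of spanning trees of its $1$--skeleton.
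\end{thm}

A \emph{periodic diagram} is a connected $4$--regular plane graph $D$ with bounded regions which, together with its checkerboard colouring, is invariant under a lattice of translations. Let $z(D)$ be the spanning tree entropy of a checkerboard graph per fundamental domain. This is the Mahler measure of the characteristic polynomial of the associated dimer model \cite{ck1}. Let $\Vol^\lozenge(D)$ be the sum, over the regions $R$ of a fundamental domain, of the volume of the regular ideal bipyramid over an $|R|$--gon. Champanerkar, Kofman and Lal\'{\i}n \cite{ckl} conjectured that $\Vol^\lozenge(D)\le2\pi z(D)$ for every periodic diagram, and proved it in six cases. Further cases of this and related bounds, including bounds from right-angled polyhedra, are proved in \cite{ck2}.

\begin{thm}\label{thm:periodic}
Let $D$ be a periodic diagram.
\begin{enumerate}
\item If $\sum 1/|R|=1$ over the four corners at each crossing, then $\Vol^\lozenge(D)\le2\pi z(D)$. This applies to every semi-regular link.
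\item If the regions of $D$ form a periodic tiling by convex polygons inscribed in circles, then the ideal cones over the tiles of a fundamental domain have total volume at most $\pi z(D)$. This applies to every periodic orthogonal circle pattern.
\item There are periodic diagrams with $\Vol^\lozenge(D)>2\pi z(D)$.
\end{enumerate}
\end{thm}

Part (3) is elementary and may have been noticed before. Everything else rests on one counting result. A \emph{fractional matching} of a graph $H$ is a function $p\ge0$ on the edges whose values at each vertex add up to $1$. With $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$, put
\[
\V(p)=\sum_e\Lambda(\pi p_e).
\]
For positive edge weights $w$, let $Z(H,w)=\sum_M\prod_{e\in M}w_e$, where $M$ runs over the perfect matchings, and write $Z(H)=Z(H,1)$. Multiple edges are allowed.

\begin{thm}\label{thm:matchings}
Let $H$ be a finite planar bipartite graph. For all positive weights $w$ and all fractional matchings $p$,
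\[
\log Z(H,w)\ \ge\ \frac1\pi\V(p)+\sum_ep_e\log w_e .
\]
\end{thm}

For instance, a planar cubic bipartite graph with $2k$ vertices has more than $1.3813^k$ perfect matchings. Without planarity the optimal base is $4/3$; see Schrijver \cite{sch}, and Gurvits \cite{gu} for the weighted form. The right-hand side of Theorem~\ref{thm:matchings} is the expression that Kenyon \cite{ke} found as the exact free energy of critical isoradial graphs. In particular, the square lattice gives equality in Theorem~\ref{thm:periodic}, and the constant $1/\pi$ is optimal.

The plan of the proof resembles that of Klaff and Tillmann \cite{kt}. They treat volume as a primitive of Hodgson's differential and work on a dense set of Dehn filling points, where an exact statement is available. Here $2\V$ is the primitive, the dense set consists of the points with rational angles, and the exact statement is an evaluation of planar webs at a root of unity. None of their theorems is needed.

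The correspondence between tuples of matchings and webs is used by Douglas, Kenyon and Shi \cite{dks}, with a quantum version in \cite{dkopt}. The triviality of the HOMFLY polynomial at the relevant root of unity is classical. Geer and Patureau-Mirand \cite{gp} also obtain Kashaev's invariant as a specialisation of a higher rank invariant. What is new, to our knowledge, is the use of this evaluation as a lower bound for the number of matchings, and its term-by-term agreement with Kashaev's sum.

The tools are collected in \S\S\ref{sec:background}--\ref{sec:differential}. The evaluation is carried out in \S\ref{sec:exact} and gives Theorem~\ref{thm:matchings} in \S\ref{sec:dense}. The remaining results are deduced in \S\ref{sec:proofs}.

\section{Diagrams, state sums and webs}\label{sec:background}

The \emph{corner graph} of $D$ has a vertex for each crossing, a vertex for each region, and an edge for each corner of a region. It is planar and bipartite. Choose an edge of $D$, and let $H(D)$ be obtained by deleting the two regions next to it. If $D$ has $c$ crossings, then $H(D)$ has $c$ vertices on each side. Its perfect matchings correspond to the spanning trees of a checkerboard graph, each region being matched to the first edge on its path to the root of the tree or dual tree \cite{kau}. Thus $Z(H(D))=\tau(D)$.

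An \emph{$m$--flow} on a graph is a function $n$ from the edges to $\Z_{\ge0}$ whose values at each vertex add up to $m$. For $0\le n\le N-1$ put
\[
(n)_N=\prod_{j=1}^n2\sin\frac{\pi j}{N},
\]
so that $(N-1)_N=N$.

Kashaev's invariant is the following state sum \cite{ka1,mm}, which we take in the form used in \cite{yo,oh}. Cut $D$ open along the chosen edge, and position it so that both strands point down at every crossing. Label the arcs between crossings and extrema by elements of $\Z/N$, with label $0$ on the two ends. Then $\langle L\rangle_N$ is the sum over all labellings of a product of local weights, of which we need only the moduli.

At a crossing with labels $i,j$ above and $k,l$ below, read from left to right, give the top, right, bottom and left corners the residues in $\{0,\dots,N-1\}$ of
\[
i-j,\qquad j-l,\qquad l-k-1,\qquad k-i .
\]
The weight vanishes unless these four numbers $n_e$ add up to $N-1$, and then it has modulus $N/\prod(n_e)_N$. At an extremum the weight has modulus $1$ if the two labels agree, and vanishes otherwise. The exception is at extrema traversed in one fixed horizontal direction. There the right label must exceed the left by $1$ at a maximum, and the left must exceed the right by $1$ at a minimum.

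The counting argument in the next proof is due to Yokota \cite{yo}.

\begin{lem}\label{lem:statesum}
We have $|\langle L\rangle_N|\le\sum_nN^c/\prod_e(n_e)_N$, where $n$ runs over the $(N-1)$--flows on $H(D)$.
\end{lem}

\begin{proof}
Take a labelling of non-zero weight and go anticlockwise around a bounded region. Let $b$ be the number of its corners that are bottom corners of crossings; it has equally many top corners. Let $\omega$ be the winding number of the direction of the link along its boundary. The labels telescope, so the numbers $n_e$ in the region add up to $-b-\omega$ modulo $N$. The direction of the link agrees with that of the boundary up to sign, and the sign changes exactly at top and bottom corners. Hence $\omega=1-b$, and the sum is congruent to $-1$. It is therefore at least $N-1$.

There are $c$ bounded regions, and the sum over all corners is $c(N-1)$. So each bounded region has sum $N-1$, and the corners of the two unbounded regions carry $0$. Thus $n$ is an $(N-1)$--flow on $H(D)$. It determines the labelling, since $D$ is connected.
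\end{proof}

A \emph{web} is an oriented trivalent plane graph with edges labelled in $\{1,\dots,m\}$, in which at each vertex two edges merge into, or split from, an edge labelled by their sum. A \emph{state} assigns to each edge of label $a$ an $a$--element subset of $\{1,\dots,m\}$, so that at each vertex the largest set is the disjoint union of the other two. Murakami, Ohtsuki and Yamada \cite{moy} associate to a web $\Gamma$ a Laurent polynomial $\langle\Gamma\rangle$. We use the normalisation of \cite{wu}, in which $[j]=(q^j-q^{-j})/(q-q^{-1})$.

Let $C_k$ be the piece of web in which $k$ parallel edges of label $1$ merge into one edge, which then splits into $k$ edges of label $1$. We need the following facts from \cite{moy}.

\begin{enumerate}
\item[(W1)] $\langle\Gamma\rangle$ is a sum of powers of $q^{1/2}$, one for each state.
\item[(W2)] Merging and splitting are associative. Replacing a segment of an edge of label $a$ by $C_a$ with its ends merged again multiplies $\langle\Gamma\rangle$ by $[a]!^2$, and replacing it by $a$ parallel edges of label $1$ multiplies $\langle\Gamma\rangle$ by $[a]!$.
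\item[(W3)] For $3\le k\le m$, the square relation together with (W2) gives
\[
(C_{k-1}\otimes1)(1^{\otimes(k-2)}\otimes C_2)(C_{k-1}\otimes1)=[k-2]!\,\big(C_k+[k-2]\,C_{k-1}\otimes1\big).
\]
\item[(W4)] If crossings are defined by $\sigma^{\pm1}=q^{\pm1}\,\mathrm{id}-C_2$, the bracket of a link diagram is its framed HOMFLY polynomial. That is, it is the regular isotopy invariant determined by $\sigma-\sigma^{-1}=(q-q^{-1})\,\mathrm{id}$, the factor $q^{\pm m}$ for a curl, and the value $[m]$ for a circle.
\end{enumerate}

\section{Hodgson's volume differential}\label{sec:differential}

For an ideal tetrahedron of shape $u$, the volume differential is
\[
\eta=\log|u|\,d\arg(1-u)-\log|1-u|\,d\arg u .
\]
On the unit circle $u=e^{2\pi ip}$ it becomes $-2\pi\log(2\sin\pi p)\,dp$, with primitive $2\Lambda(\pi p)$. So $2\V(p)$ is the signed volume of a collection of isosceles ideal tetrahedra, one for each edge of $H$, whose apex angles $2\pi p_e$ add up to $2\pi$ at each vertex of $H$. We use the identities $\Lambda(\pi-\theta)=-\Lambda(\theta)$ and $\Lambda(2\theta)=2\Lambda(\theta)+2\Lambda(\theta+\frac\pi2)$.

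The numbers $(n)_N$ are exponentials of Riemann sums for $\eta$.

\begin{lem}\label{lem:riemann}
Uniformly for $0\le n\le N-1$,
\[
\log(n)_N=-\frac N\pi\,\Lambda\Big(\frac{\pi n}{N-1}\Big)+O(\log N).
\]
\end{lem}

\begin{proof}
The function $\log(2\sin\pi x)$ is monotone on each half of $(0,1)$, with logarithmic singularities at the ends. So $\log(n)_N$ differs by $O(\log N)$ from its integral over $[0,n/N]$ multiplied by $N$, which is $-\frac N\pi\Lambda(\pi n/N)$. Changing the argument of $\Lambda$ by $O(1/N)$ changes its value by $O(N^{-1}\log N)$.
\end{proof}

Let $F$ be a convex polygon inscribed in a circle in the boundary plane of the upper half space. The \emph{ideal cone} over $F$ is the convex hull of $\infty$ and the vertices of $F$.

\begin{lem}\label{lem:cone}
If $F$ has exterior angles $2\pi p_1,\dots,2\pi p_r$, then the ideal cone over $F$ has volume at most $\sum_i\Lambda(\pi p_i)$.
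\end{lem}

\begin{proof}
Let the sides of $F$ cut off arcs of angle $2\gamma_1,\dots,2\gamma_r$, so $\sum\gamma_i=\pi$. Triangulate $F$ and apply Milnor's formula \cite{mi} to each triangle. The terms from the diagonals cancel, and the volume is $f(\gamma)=\sum\Lambda(\gamma_i)$. Since $\pi p_i=\frac12(\gamma_i+\gamma_{i+1})$ and $f$ is symmetric, it suffices to know that $f$ is concave on the simplex $\sum\gamma_i=\pi$.

The Hessian of $f$ is $-\sum v_i^2\cot\gamma_i$, restricted to $\sum v_i=0$. This is non-positive if all $\gamma_i\le\pi/2$. If $\gamma_1>\pi/2$, then $\sum_{i>1}\tan\gamma_i\le|\tan\gamma_1|$, and the Cauchy--Schwarz inequality gives $v_1^2\le|\tan\gamma_1|\sum_{i>1}v_i^2\cot\gamma_i$. So it is non-positive in this case too.
\end{proof}

\section{An exact evaluation}\label{sec:exact}

For an $m$--flow $n$ on $H$, let $T(n)$ be the number of ordered $m$--tuples of perfect matchings that use each edge $e$ exactly $n_e$ times. Expanding the power gives
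\begin{equation}\label{eq:expand}
Z(H,w)^m=\sum_nT(n)\prod_ew_e^{n_e}.
\end{equation}

\begin{pro}\label{pro:exact}
Let $H$ be a planar bipartite graph with $k$ vertices on each side, let $N\ge2$, and let $n$ be an $(N-1)$--flow on $H$. Then $N^k/\prod_e(n_e)_N$ is a sum of $T(n)$ complex numbers of modulus one. In particular,
\[
T(n)\ \ge\ \frac{N^k}{\prod_e(n_e)_N}.
\]
\end{pro}

\begin{proof}
Put $m=N-1$. If $m=1$, both sides equal $1$, so assume $m\ge2$. Call the two classes of vertices black and white. By K\"onig's theorem, $H$ has a perfect matching $M_0$.

We first turn $n$ into a web. Orient each edge $e$ from black to white and label it $n_e$. Alongside each edge of $M_0$, draw a new edge of label $m$ from white to black. Then erase the edges of label $0$. Each black vertex now has a single incoming edge and each white vertex a single outgoing edge, both of label $m$. Resolving the vertices into trees of splits and merges gives a web $\Gamma$.

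In a state of $\Gamma$, the new edges carry the whole set $\{1,\dots,m\}$. So for each $j$, the old edges whose set contains $j$ form a perfect matching of $H$. This is a bijection between the states and the tuples counted by $T(n)$. By (W1), it remains to compute $\langle\Gamma\rangle$ at
\[
q=e^{\pi i/N}.
\]
At this value $[j]=\sin(\pi j/N)/\sin(\pi/N)$ is positive for $1\le j\le m$. Also $[m]=1$ and $q^m=-q^{-1}$.

The function that sends a link diagram of writhe $s$ to $(-q^{-1})^s$ satisfies all the rules in (W4), so it is the bracket. In any link diagram, $\sigma$ may therefore be replaced by $-q^{-1}\,\mathrm{id}$. Since $C_2=q\,\mathrm{id}-\sigma$, in any closed web built from edges of label $1$ and copies of $C_2$, each $C_2$ may be replaced by $[2]\,\mathrm{id}$.

We claim that, for every $j\le m$, each $C_j$ may be replaced by $[j]!\,\mathrm{id}$ in any closed web built from edges of label $1$ and such pieces. By (W3) and induction, $C_j$ is a linear combination of composites of copies of $C_2$, so it may be replaced by some multiple $c_j\,\mathrm{id}$. If $c_{j-1}=[j-1]!$, then (W3) gives
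\[
c_j=\frac{[2]\,[j-1]!^2}{[j-2]!}-[j-2]\,[j-1]!=[j-1]!\,\big([2][j-1]-[j-2]\big)=[j]! .
\]
This proves the claim.

Now replace each old edge $e$ of $\Gamma$ by $n_e$ parallel edges of label $1$. By (W2), the bracket is multiplied by $\prod[n_e]!$, and the resulting web consists of $k$ copies of $C_m$ joined by edges of label $1$. Removing these copies by the claim leaves circles, each of value $[m]=1$. Hence
\[
\langle\Gamma\rangle=\frac{[m]!^{\,k}}{\prod_e[n_e]!}=\frac{N^k}{\prod_e(n_e)_N}.
\]
In the last step the powers of $2\sin(\pi/N)$ cancel, because $\sum n_e=km$.
\end{proof}

\section{A dense set of matchings}\label{sec:dense}

\begin{proof}[Proof of Theorem \ref{thm:matchings}]
The fractional matchings form a rational polytope, and both sides of the inequality are continuous on it. So we may assume that $p$ is rational. Let $N\to\infty$ through values for which $n=(N-1)p$ is integral. By \eqref{eq:expand}, Proposition~\ref{pro:exact} and Lemma~\ref{lem:riemann},
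\[
(N-1)\log Z(H,w)\ \ge\ \frac N\pi\V(p)+(N-1)\sum_ep_e\log w_e-O(\log N).
\]
Divide by $N$ and take the limit.
\end{proof}

Write $\V(D)$ for the maximum of $\V$ over the fractional matchings of $H(D)$. Theorem~\ref{thm:matchings} gives $\V(D)\le\pi\log\tau(D)$. For the diagrams of interest the inequality is strict.

\begin{lem}\label{lem:strict}
If the checkerboard graphs of $D$ have no loops and no cut vertices, and $D$ has at least two crossings, then $\V(D)<\pi\log\tau(D)$.
\end{lem}

\begin{proof}
Write $H=H(D)$ and suppose $\V(p)=\pi\log Z(H)$. By Theorem~\ref{thm:matchings}, the function $\log Z(H,w)-\sum p_e\log w_e$ has a minimum at $w=1$. Differentiating shows that $p_e$ is the proportion of perfect matchings that contain $e$.

Let $x$ be a crossing at one end of the chosen edge of $D$. It has exactly two neighbours $R,R'$ in $H$. These regions are separated by an edge of $D$ from $x$ to another crossing $y$. Contract the two edges of $H$ at $x$. This preserves planarity and $Z$, and $p$ remains a fractional matching. It also preserves $\V(p)$, since $\Lambda(\theta)+\Lambda(\pi-\theta)=0$.

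The corners of $y$ in $R$ and $R'$ have become parallel edges, so they carry the same value $a$ of $p$. We have $a>0$. Indeed, deleting $R$ from its checkerboard graph leaves a connected graph, and a spanning tree of that graph together with the edge $y$ gives a matching that pairs $R$ with $y$.

Replace the two parallel edges by one edge of weight $2$ carrying $2a$. This does not change $Z$. With $\theta=\pi a\in(0,\pi/2]$, Theorem~\ref{thm:matchings} gives
\[
\pi\log Z(H)\ \ge\ \V(p)-2\Lambda(\theta)+\Lambda(2\theta)+2\theta\log2
=\V(p)-2\int_0^\theta\log\cos t\,dt\ >\ \V(p),
\]
a contradiction.
\end{proof}

A reduced alternating diagram $D$ of a hyperbolic link is prime, so Lemma~\ref{lem:strict} applies to it. The Vol--Det Conjecture for $L$ would therefore follow from
\[
\Vol(S^3\setminus L)\le2\V(D).
\]
This inequality is a consequence of the Volume Conjecture, by \eqref{eq:growth} below. We have no direct proof of it.

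\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:kashaev} and Corollary \ref{cor:voldet}]
Combining Lemma~\ref{lem:statesum}, Proposition~\ref{pro:exact} and \eqref{eq:expand} gives
\[
|\langle L\rangle_N|\ \le\ \sum_n\frac{N^c}{\prod_e(n_e)_N}\ \le\ \sum_nT(n)=Z(H(D))^{N-1}=\tau(D)^{N-1}.
\]
The first sum has at most $N^{4c}$ terms, so Lemma~\ref{lem:riemann} also yields
\begin{equation}\label{eq:growth}
\limsup_{N\to\infty}\frac{2\pi}N\log|\langle L\rangle_N|\le2\V(D).
\end{equation}
If $L$ is hyperbolic and alternating, take $D$ reduced and alternating. Then $2\V(D)<2\pi\log\det(L)$ by Lemma~\ref{lem:strict}. The corollary follows, since the Volume Conjecture identifies the left-hand side of \eqref{eq:growth} with the volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Place a vertex $x_0$ of $P$ at $\infty$. Let $R_1,\dots,R_4$ be the faces at $x_0$ in cyclic order, and let $x_i$ be the other end of the edge $R_i\cap R_{i+1}$. The remaining faces, which we call \emph{inner}, project to convex inscribed polygons that tile the quadrilateral $x_1x_2x_3x_4$. The polyhedron $P$ is the union of the ideal cones over these polygons.

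Let $H$ be the part of the corner graph spanned by the inner faces and the vertices other than $x_0$, together with one new vertex $R_0$ joined to $x_1,\dots,x_4$. It is planar and bipartite. At a corner of an inner face, let $2\pi p_e$ be the exterior angle of the projected polygon. On the edge $R_0x_i$, let $2\pi p_e$ be the interior angle $\varphi_i$ of the quadrilateral at $x_i$.

This is a fractional matching. The exterior angles of a polygon add up to $2\pi$, and so do the $\varphi_i$. A vertex inside the quadrilateral has four inner corners with interior angles adding up to $2\pi$. A vertex on one of its sides has three, adding up to $\pi$. The vertex $x_i$ has two, adding up to $\varphi_i$. In each case the values of $p$ add up to $1$.

Since $0<\varphi_i<\pi$, we have $\Lambda(\varphi_i/2)>0$. So Lemma~\ref{lem:cone} and Theorem~\ref{thm:matchings} give
\[
\Vol(P)<\V(p)\le\pi\log Z(H).
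\]

It remains to show $Z(H)\le\tau(D)$. Write $Z(H)=Z_1+\dots+Z_4$, where $Z_i$ counts the matchings that pair $R_0$ with $x_i$. Form $H(D)$ by deleting $R_1$ and $R_2$. Among its perfect matchings are those that pair $x_0$ with $R_3$ and $R_4$ with $x_3$ or $x_4$, and those that pair $x_0$ with $R_4$ and $R_3$ with $x_2$ or $x_3$. Hence $\tau(D)\ge Z_2+2Z_3+Z_4$. Averaging over the four cyclic shifts of the indices gives $\tau(D)\ge Z(H)$.

For the last statement, let $G$ be the $1$--skeleton of a compact convex polyhedron. By Belletti's theorem \cite{be}, its volume is at most that of the rectification of $G$. This is the right-angled ideal polyhedron whose $1$--skeleton is the medial graph of $G$, and $G$ is a checkerboard graph of that $1$--skeleton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Let $H$ be the corner graph of $D$, and let $G$ be the checkerboard graph on the black regions. We first show that every periodic fractional matching $p$ of $H$ satisfies
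\begin{equation}\label{eq:periodic}
\sum_e\Lambda(\pi p_e)\le\pi z(D),
\end{equation}
where $e$ runs over a fundamental domain.

Take the closed faces of $H$ that meet an $r\times r$ block of fundamental domains, and fill in the bounded components of the complement of their union. Let $H_r$ be the part of $H$ in the resulting set. Call its $O(r)$ vertices on the boundary \emph{outer}. Every other vertex has all its edges in $H_r$.

Join each outer vertex to its image in a mirror copy of $H_r$ in which the two vertex classes are exchanged. The resulting graph is planar and bipartite. The values of $p$ on the two copies extend uniquely over the joining edges to a fractional matching. The doubled graph has at most $Y_r^2$ perfect matchings, where $Y_r$ is the number of matchings of $H_r$ that cover all non-outer vertices. So Theorem~\ref{thm:matchings} gives
\[
\pi\log Y_r\ \ge\ r^2\sum_e\Lambda(\pi p_e)-O(r).
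\]

To bound $Y_r$ we use Temperley's argument. In a matching counted by $Y_r$, each non-outer region points along an edge of its checkerboard graph, namely the crossing paired with it. These pointers form no cycle of non-outer regions. Otherwise the vertices of $H_r$ inside the cycle would be matched among themselves, whereas by Euler's formula their number is odd. So the black pointers form a spanning tree of the graph $G_r$ obtained from $G$ by identifying all vertices other than the non-outer ones in $H_r$.

This tree and the edges of the matching at outer vertices determine the matching, since two matchings with the same data would differ along cycles of white pointers. Hence $Y_r\le e^{O(r)}\tau(G_r)$. As $r^{-2}\log\tau(G_r)\to z(D)$ by \cite{bp,ly}, we obtain \eqref{eq:periodic}.

For (1), put $p_e=1/|R|$ at every corner of $R$. The hypothesis says that this is a fractional matching. The regular ideal bipyramid over an $s$--gon has volume $2s\Lambda(\pi/s)$, so the left-hand side of \eqref{eq:periodic} is $\frac12\Vol^\lozenge(D)$. A semi-regular link comes from an edge-to-edge tiling by regular Euclidean polygons with vertices of valence $3$ or $4$, by doubling one edge at each vertex of valence $3$. For such a link the hypothesis is the condition that the angles at each vertex of the tiling add up to $2\pi$.

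For (2), let $2\pi p_e$ be the exterior angle at the corner $e$. This is a fractional matching, as in the proof of Theorem~\ref{thm:poly}. Now apply Lemma~\ref{lem:cone} and \eqref{eq:periodic}.

For (3), start with the square lattice and replace each edge from $(2i,j)$ to $(2i+1,j)$ by $s$ parallel edges. Let $D$ be the medial graph, with lattice $2\Z\times\Z$. A fundamental domain contains four classes of parallel edges, only one of which is multiple, so $z(D)\le\log s+4\log2$. It also contains two regions with $s+3$ sides, so
\[
\Vol^\lozenge(D)\ \ge\ 4(s+3)\,\Lambda\Big(\frac{\pi}{s+3}\Big)=4\pi\log s+O(1).
\]
This exceeds $2\pi z(D)$ for large $s$.
\end{proof}

\end{document}
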